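# A short proof of tensor tomography on surfaces with hyperbolic trapped set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lefeuvre proved that the X-ray transform is injective on solenoidal tensors of every order on a compact surface with strictly convex boundary, no conjugate points and hyperbolic trapped set. We give a short proof by induction on the order. Like the original, it uses Guillarmou's Livšic theorem to solve the transport equation. We then lower the order by multiplying the solution by a single invariant distribution, obtained from the Pestov identity. The normal operator and its microlocal analysis are not needed, and the induction makes no assumption on the trapped set.

## 1. Introduction

Let $(M,g)$ be a smooth compact connected surface with nonempty boundary. Let $SM$ be its unit tangent bundle, $\varphi_t$ the geodesic flow and $X$ its generator. We identify a symmetric $m$-tensor $f$ with the function $f_x(v,\dots,v)$ on $SM$. The symmetrized covariant derivative $D$ then becomes $X$.

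The X-ray transform $I_mf$ consists of the integrals of $f$ over all geodesics with both endpoints on $\partial M$. The tensor $f$ is *solenoidal* if $D^*f=0$. The *trapped set* is the set of unit vectors whose geodesics stay in $M$ for all $t\in\mathbb R$.

**Theorem A** (Lefeuvre [L, Theorem 1.1]). *Suppose that $(M,g)$ has strictly convex boundary, no conjugate points and hyperbolic trapped set. For every $m\ge0$, a smooth solenoidal symmetric $m$-tensor $f$ with $I_mf=0$ is zero.*

### Previous results

Paternain, Salo and Uhlmann proved the case without trapping [PSU1]. With trapping, Guillarmou [G1] proved the cases $m=0,1$, and all $m$ in nonpositive curvature.

The analogous theorem for closed surfaces is due to Guillemin and Kazhdan [GK] in negative curvature. For closed Anosov surfaces it was proved in [PSU2] for $m=2$ and in [G2] for all $m$. Bohr, Lefeuvre and Paternain [BLP] simplified the last two proofs. They showed, by propagation of singularities, that fibrewise holomorphic invariant distributions on a closed surface can always be multiplied.

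The only earlier proof of Theorem A that I know is that of [L]. It constructs an invariant function over every solenoidal tensor and concludes by duality. Besides the Livšic theorem below, the case $m=1$ and the triviality of the canonical bundle, it uses:

1. an extension of $M$ that satisfies the same hypotheses and has no nontrivial Killing tensors, with the solenoidal extension operator of [PZ];
2. the theorem that $I_m^*I_m$ is a pseudodifferential operator, elliptic on solenoidal tensors, which rests on the resolvent analysis of [DG];
3. a Fredholm and unique continuation argument for surjectivity;
4. exponential decay of the non-escaping volume, and the resulting $L^p$ bounds;
5. the $L^p$ boundedness of the fibrewise Hilbert transform.

### What is new

The proof below uses none of items 1–5, and it includes the cases $m=0,1$. It also gives the following statement, which to my knowledge is new for general trapped sets. Here $u_k$ denotes the $k$-th Fourier mode of $u$ in the fibres of $SM$.

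**Theorem B.** *Suppose that $(M,g)$ is oriented, with strictly convex boundary and no conjugate points. Let $m\ge1$, and let $u\in C^\infty(SM)$ vanish on $\partial SM$. If $(Xu)_k=0$ for all $k>m$, then $u_k=0$ for all $k\ge m$.*

The idea is to find one invariant distribution $w=w_1+w_3+\cdots$ with $w_1$ nowhere zero. Multiplication by $\overline w$ commutes with $X$ and lowers the top mode of $Xu$ by one, so we can induct on $m$. We never invert $w$ or multiply two distributions. A crude bound on $w$ therefore suffices, and the Pestov identity provides it.

Several ingredients have precedents. Shifting the degree by a fibrewise holomorphic factor comes from [PSU1], where the factor is smooth and invertible. Obtaining invariant distributions from the Pestov identity by duality comes from [PSU2]. Polynomial growth of their modes is the key point of [BLP]. Our elementary proof of that growth is in the spirit of [GK] and of the Beurling transform in [PSU3].

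### Quoted results

Apart from textbook facts, we use two theorems.

**Livšic theorem** [G1, Proposition 5.5]. *Let $(M,g)$ be oriented and satisfy the hypotheses of Theorem A. If $F\in C^\infty(SM)$ integrates to zero along every geodesic with both endpoints on $\partial M$, then $F=Xu$ for some $u\in C^\infty(SM)$ vanishing on $\partial SM$.*

This theorem is quoted in the same form in [L]. Its published proof is microlocal, and we do not reprove it. It applies to arbitrary smooth $F$ and gives no bound on the Fourier degree of $u$. That bound is what remained open after [G1], and it is what we prove.

**Gunning–Narasimhan theorem** [GN]. *Every connected noncompact Riemann surface carries a holomorphic function without critical points.*

This second theorem is only a convenience. The final remark replaces it by Riemann–Roch.

## 2. Preliminaries

Until the proof of Theorem A, the surface is as in Theorem B. Embed $M$ in a closed connected oriented surface $N$, and extend $g$ smoothly in any way. No condition is placed on the extension. Choose $\rho\in C^\infty(N)$ with $M=\{\rho\ge0\}$ and with $0$ a regular value.

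Functions are complex valued. Call $u\in C^\infty(SM)$ *flat* if it vanishes to infinite order on $\partial SM$. Equivalently, its extension by zero is smooth on $SN$.

### Fourier modes

We recall the standard notation; see [PSU2, §2]. Let $V$ generate the rotation of the fibres, let $H=[V,X]$, and let $K$ be the Gauss curvature. Then $[X,H]=KV$. The fields $X,H,V$ preserve the Liouville measure. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(SM)$.

A function has *mode $k$* if $Vu=iku$, and $u=\sum_k u_k$ is the decomposition into modes. The conjugate vector fields $\eta_\pm=\frac12(X\mp iH)$ shift the mode by $\pm1$, and
$$X=\eta_++\eta_-,\qquad H=i(\eta_+-\eta_-).$$
In an isothermal chart, where $g=e^{2\lambda}|dz|^2$ and $V=\partial_\theta$,
$$
\begin{aligned}
\eta_+(ae^{ik\theta})&=e^{-\lambda}(\partial a-ka\,\partial\lambda)\,e^{i(k+1)\theta},\\
\eta_-(ae^{ik\theta})&=e^{-\lambda}(\bar\partial a+ka\,\bar\partial\lambda)\,e^{i(k-1)\theta}.
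\end{aligned}
$$
Thus, for $u_k=a_ke^{ik\theta}$, the equation $\eta_+u_{k-2}+\eta_-u_k=0$ reads
$$
\partial a_{k-2}+\bar\partial a_k=(k-2)\,a_{k-2}\,\partial\lambda-k\,a_k\,\bar\partial\lambda. \tag{1}
$$

The operators $\eta_\pm$ are injective on flat functions of a given mode. Indeed, $\eta_-u_k=0$ says that $e^{k\lambda}a_k$ is holomorphic in each chart of $N$. Since $u_k$ vanishes over $N\setminus M$, the identity theorem gives $u_k=0$. The claim for $\eta_+$ follows by conjugation.

### The Pestov identity

Put
$$J=X^2+K,\qquad B=VX+H,\qquad Q(y,y')=(Xy,Xy')-(Ky,y'),$$
and write $Q(y)=Q(y,y)$. If $y$ or $y'$ is flat, then $Q(y,y')=-(Jy,y')=-(y,Jy')$. We have
$$VJ=XVX+HX+KV=XB$$
and
$$
(B\psi)_k=i(k+1)\,\eta_+\psi_{k-1}+i(k-1)\,\eta_-\psi_{k+1}. \tag{2}
$$
For flat $u$ and any $\psi\in C^\infty(SM)$, integration by parts gives
$$
(Xu,B\psi)=(Vu,J\psi). \tag{3}
$$
Take $\psi=Vu$. By (2), $(BVu)_k=-(k^2-1)(Xu)_k$, so (3) becomes the Pestov identity
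$$
Q(Vu)=\sum_k(k^2-1)\,\|(Xu)_k\|^2\qquad(u\text{ flat}). \tag{4}
$$

**Lemma 1.** *The form $Q$ is nonnegative on smooth functions vanishing on $\partial SM$. In particular, it satisfies the Cauchy–Schwarz inequality on them.*

*Proof.* Extend such a function $y$ by zero to a Lipschitz function on $SN$. For real $\zeta\in C_c^\infty(\mathbb R)$ and $\xi\in SN$, put $h(t)=\zeta(t)y(\varphi_t\xi)$. Each component of $\{h\neq0\}$ parametrizes a geodesic segment in $M$, and $h$ vanishes at its ends. There are no conjugate points, so the index form of the segment is nonnegative. Hence $\int(|h'|^2-K|h|^2)\,dt\ge0$.

Integrate over $\xi$, using invariance of the Liouville measure and $\int\zeta\zeta'=0$. This gives
$$Q(y)\int\zeta^2+\|y\|^2\int(\zeta')^2\ge0.$$
Replace $\zeta(t)$ by $\zeta(t/R)$ and let $R\to\infty$. ∎

## 3. Flatness, and the case $m=1$

**Lemma 2.** *Under the hypotheses of Theorem B, the function $\sum_{k\ge m}u_k$ is flat.*

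*Proof.* In a chart at the boundary, (1) holds for $k\ge m+2$. Suppose that $a_k=\rho^nb_k$ with $b_k$ smooth, for all $k\ge m$. This is true for $n=1$. Divide (1) by $\rho^{n-1}$ and restrict to $\partial M$ to get
$$b_{k-2}\,\partial\rho+b_k\,\bar\partial\rho=0.$$
Since $|\partial\rho|=|\bar\partial\rho|\neq0$, it follows that $|b_{k-2}|=|b_k|$ on $\partial M$.

On $\partial M$ we also have $n!\,(\partial\rho)^nb_k=\partial^na_k$. This tends to zero as $k\to\infty$, because $u$ is smooth. So $b_k=0$ on $\partial M$ for all $k\ge m$, and we may replace $n$ by $n+1$. Thus every $u_k$ with $k\ge m$ is flat. Their sum converges in $C^\infty$, so it is flat too. ∎

**Lemma 3.** *If $u$ is flat and $(Xu)_k=0$ for all $k>1$, then $u_k=0$ for all $k\ge1$.*

*Proof.* Let $v=\sum_{k\ge1}u_k$ and $y=Vv$. The function $Xv$ has only the modes $0$ and $1$, so (4) gives $Q(y)\le0$. By Lemma 1, $Q(y)=0$, and then $\|Jy\|^2=-Q(y,Jy)=0$.

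If $y\neq0$, let $y_k$ be its lowest nonzero mode. Then $0=(Jy)_{k-2}=\eta_-^2y_k$, which contradicts the injectivity of $\eta_-$. So $y=0$, and hence $v=0$. ∎

## 4. An invariant distribution

From now on, $j$ runs over the positive odd integers.

**Lemma 4.** *Let $\phi\in C^\infty(M)$ be holomorphic. There are functions $w_j\in L^2(SM)$ of mode $j$ such that $w_1=\eta_+\phi$, $\|w_j\|\le Cj$, and*
$$
\eta_+w_{j-2}+\eta_-w_j=0\qquad(w_{-1}:=0) \tag{5}
$$
*as distributions in the interior of $SM$.*

*Proof.* We first find $\sigma\in C^\infty(SM)$ with $J\sigma=0$ and $\sigma_0=\phi$ on $\partial M$.

Let $G\subset\partial SM$ be the set of strictly inward vectors whose geodesics leave $M$ in finite time. By strict convexity these geodesics exit transversally. So $G$ is open and the exit time is smooth on it. Also by strict convexity, $G$ contains all inward vectors making a small enough positive angle with $\partial M$. We can therefore choose $\beta\in C_c^\infty(G)$ whose mean over $S_xM$ is $\phi(x)$ for each $x\in\partial M$.

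Along the orbit of $\xi\in G$, let $\sigma$ solve the Jacobi equation $J\sigma=0$, with value $\beta(\xi)$ at the entrance and $0$ at the exit. There are no conjugate points, so this solution exists, is unique and depends smoothly on $\xi$. These orbits fill an open subset of $SM$, in which $\sigma$ has compact support. Extend $\sigma$ by zero. Then $\sigma|_{\partial SM}=\beta$, as required.

Now put
$$\psi=\sigma+(\phi-\sigma_0),\qquad b=\frac1{2i}B\psi.$$
Since $\psi_0=\phi$, formula (2) gives $b_1=\eta_+\phi$. The function $\phi-\sigma_0$ vanishes on the boundary and $J\sigma=0$. So for flat $u$, (3) and Lemma 1 give
$$|(Xu,b)|=\tfrac12\,|Q(Vu,\phi-\sigma_0)|\le C\,Q(Vu)^{1/2}.$$

Restrict to flat $u$ having only the modes $2,4,6,\dots$. The mode $1$ of $Xu$ has weight zero in (4), so
$$|(Xu,b)|^2\le C^2\sum_{j\ge3}\|j\,(Xu)_j\|^2.$$
Thus $(Xu,b)$ is a bounded linear functional of the sequence $(j(Xu)_j)_{j\ge3}$. By the Riesz representation theorem, there are $h_j$ of mode $j$, with $\sum\|h_j\|^2<\infty$, such that
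$$(Xu,b)=\sum_{j\ge3}\big((Xu)_j,\,jh_j\big).$$

Set $w_1=b_1$, and $w_j=b_j-jh_j$ for $j\ge3$. Then $\|w_j\|\le Cj$ and $\sum_j((Xu)_j,w_j)=0$. Taking $u$ of the single mode $j-1$ gives (5) for $j\ge3$. For $j=1$, we have $\eta_-\eta_+\phi=e^{-2\lambda}\bar\partial\partial\phi=0$. ∎

## 5. Multiplying by it

**Lemma 5.** *Let $(w_j)$ be as in Lemma 4, and let $u$ be flat. Then*
$$Tu=\sum_{k\ge0}\ \sum_j\overline{w_j}\,u_{k+j}$$
*is smooth and flat, and*
$$
(XTu)_k=\sum_j\overline{w_j}\,(Xu)_{k+j}\qquad\text{for all }k\ge1. \tag{6}
$$

*Proof.* Let $U$ be a disc that is relatively compact in an isothermal chart of $N$. Take a real $\chi_0\in C_c^\infty(U)$ and put $\chi=\chi_0\rho$. Write $w_j=a_je^{ij\theta}$ over $U\cap M$, and extend $a_j$ by zero to $\mathbb C$. We claim that
$$
\|\chi^sa_j\|_{H^s(\mathbb C)}\le C_s\,j^{2s+1}\qquad(s=0,1,2,\dots). \tag{7}
$$

For $s=0$ this is Lemma 4. Assume it for $s$, and put $c_j=\chi^{s+1}a_j$. By (5), equation (1) holds for the $a_j$. Multiplying it by $\chi^{s+1}$ gives
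$$
\begin{aligned}
\partial c_{j-2}+\bar\partial c_j={}&\big[(s+1)\partial\chi+(j-2)\chi\,\partial\lambda\big]\,\chi^sa_{j-2}\\
&+\big[(s+1)\bar\partial\chi-j\chi\,\bar\partial\lambda\big]\,\chi^sa_j .
\end{aligned}
$$
This holds in distributions on all of $\mathbb C$. Indeed, the $a_j$ are in $L^2$, so (1) can be tested against any element of $H^1_0(U\cap M^\circ)$. The product of $\chi^{s+1}$ with any smooth function is such an element.

The right side has $H^s$ norm at most $Cj^{2s+2}$. The Fourier symbols of $\partial$ and $\bar\partial$ have the same modulus, so
$$\|\partial c_j\|_{H^s}=\|\bar\partial c_j\|_{H^s}\le\|\partial c_{j-2}\|_{H^s}+Cj^{2s+2}.$$
Starting from $c_{-1}=0$, we find that all these norms are finite and that $\|\partial c_j\|_{H^s}\le Cj^{2s+3}$. Together with $\|c_j\|_{L^2}\le Cj$, this proves (7) for $s+1$. In particular, the $w_j$ are smooth in the interior.

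Since $u$ is flat, $u/\rho^s$ extends by zero to a smooth function on $SN$. Write its modes as $d_ne^{in\theta}$. Then $\|d_n\|_{C^s(U)}$ decays faster than any power of $n$. Over an open set where $\chi_0=1$,
$$\overline{w_j}\,u_n=\overline{\chi^sa_j}\;d_n\,e^{i(n-j)\theta}.$$
By (7), for $j\le n$ this has $H^s$ norm at most $Cn^{3s+1}\|d_n\|_{C^s(U)}$. Finitely many such open sets cover $N$. So the series $Tu=\sum_n\sum_{j\le n}\overline{w_j}\,u_n$, extended by zero, converges absolutely in every $H^s(SN)$. Its sum is smooth on $SN$ and supported in $SM$, hence flat.

Finally, let $k\ge1$. Apply the Leibniz rule termwise to $\eta_+(Tu)_{k-1}+\eta_-(Tu)_{k+1}$ in the interior, where (7) justifies rearranging the sums. We get
$$(XTu)_k=\sum_j\overline{w_j}\,(Xu)_{k+j}+\sum_j\overline{(\eta_-w_j+\eta_+w_{j-2})}\;u_{k+j-1}.$$
The last sum vanishes by (5). ∎

## 6. Proofs of the theorems

**Proof of Theorem B.** Replacing $u$ by $\sum_{k\ge m}u_k$ changes neither the hypothesis nor the conclusion. So by Lemma 2 it suffices to prove, for all $m\ge1$:

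> $(P_m)$ If $u$ is flat and $(Xu)_k=0$ for all $k>m$, then $u_k=0$ for all $k\ge m$.

Lemma 3 is $(P_1)$.

Remove from $N$ a point outside $M$. The Gunning–Narasimhan theorem gives a holomorphic function $\phi$ without critical points on the remaining surface. Let $(w_j)$ and $T$ be given by Lemmas 4 and 5 for this $\phi$. Then $\overline{w_1}$ is smooth and nowhere zero on $SM$. It has mode $-1$, and $\eta_+\overline{w_1}=0$.

Let $m\ge2$ and assume $(P_{m-1})$. Let $u$ be as in $(P_m)$, and put $f=Xu$. By (6),
$$(XTu)_k=0\quad(k>m-1),\qquad (XTu)_{m-1}=\overline{w_1}\,f_m.$$
Applying $(P_{m-1})$ to $Tu$ gives $(Tu)_m=0$. Therefore
$$
\eta_+(Tu)_{m-2}=\overline{w_1}\,f_m. \tag{8}
$$
The function
$$p=(Tu)_{m-2}\big/\,\overline{w_1}$$
is flat, has mode $m-1$, and satisfies $\eta_+p=f_m$. Hence
$$X(u-p)=f-f_m-\eta_-p$$
has no modes above $m-1$. Applying $(P_{m-1})$ to $u-p$ gives $u_k=0$ for all $k\ge m$. ∎

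**Proof of Theorem A.** All the hypotheses on $M$ and $f$ lift to the orientation cover, so we may assume that $M$ is oriented. The Livšic theorem gives a smooth $u$ with $Xu=f$ and $u|_{\partial SM}=0$.

The modes of $f$ lie in $\{-m,-m+2,\dots,m\}$. Since $X$ reverses the parity of modes, we may discard all $u_k$ with $k\equiv m\pmod 2$. Theorem B, applied to $u$ and $\bar u$, gives $u_k=0$ for $|k|\ge\max(m,1)$.

If $m=0$, then $u=0$, and so $f=0$.

If $m\ge1$, the modes of $u$ lie in $\{-m+1,-m+3,\dots,m-1\}$. On each fibre, $u$ is therefore the restriction of a unique homogeneous polynomial of degree $m-1$. Thus $u$ is a smooth symmetric $(m-1)$-tensor that vanishes on $\partial M$, and $f=Du$. Since $f$ is solenoidal,
$$\|f\|_{L^2(M)}^2=\langle f,Du\rangle_{L^2(M)}=\langle D^*f,u\rangle_{L^2(M)}=0.\qquad∎$$

**Remark.** The Gunning–Narasimhan theorem can be avoided. For any holomorphic $\phi\in C^\infty(M)$, put $\alpha_\phi=\overline{\eta_+\phi}$. Equation (8) gives a flat $q_\phi$ of mode $m-2$ with $\eta_+q_\phi=\alpha_\phi f_m$. For two such functions, $\alpha_{\phi'}q_\phi-\alpha_\phi q_{\phi'}$ is flat and killed by $\eta_+$, so it is zero. The quotients $q_\phi/\alpha_\phi$ thus agree wherever they are defined.

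By Riemann–Roch, each point of $M$ is a noncritical point of some meromorphic function on $N$ whose only pole lies outside $M$. So the quotients patch together to give the required $p$.
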